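\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\BD}{\operatorname{BD}}
\newcommand{\ld}{\underline{\operatorname{d}}}
\newcommand{\ud}{\overline{\operatorname{d}}}
\newcommand{\sd}{\underline{\operatorname{d}}_{\mathrm{st}}}

\begin{document}
\title[Optimal density of witnesses in sumsets]{The optimal density of witnesses to the piecewise syndeticity of sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg asked whether the sum of two sets of natural numbers with positive lower densities $\alpha$ and $\beta$ is lower syndetic of level $\min\{\alpha+\beta-\epsilon,1\}$ for every $\epsilon>0$. We prove that it is lower syndetic of the optimal level $\min\{\alpha+\beta,1\}$. The witnesses can be taken to certify piecewise Bohr structure, both here and in the theorems of those authors for $\Z^d$. For lower density along staircases in $\N^d$, the best level valid in all dimensions is shown to be $\max\{\alpha/(1-\beta),\beta/(1-\alpha)\}$ when $\alpha+\beta\le1$. The main tool is a weighted form of an inequality of Besicovitch.
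\end{abstract}
\maketitle

\section{Introduction and preliminaries}

\subsection{Sumsets and witnesses to piecewise syndeticity}

Jin \cite{jin} proved that when $A,B\subseteq\N$ have positive Banach density, there is an $m$ for which $A+B+[-m,m]$ is thick, that is, contains intervals of every length. Bergelson, Furstenberg and Weiss \cite{BFW} strengthened this: $A+B$ is piecewise Bohr. Their theorem was carried over to countable amenable groups in \cite{BBF} and to certain sparse summands in \cite{griesmer}. A bound on the number of translates of $A+B$ needed to cover a thick set is given in \cite{dinasso}.

These theorems do not say how often the long intervals occur. That problem was taken up by Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg \cite{HD}. They call a set $C$ \emph{lower syndetic of level $\gamma$} if there is an $m$ such that, for every $k$, the set of witnesses
\[
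\{z: z+[-k,k]^d\subseteq C+[-m,m]^d\}
\]
has lower density at least $\gamma$. Upper syndeticity is defined in the same way. For $A,B\subseteq\Z^d$ with $B$ of positive Banach density, they show that $A+B$ is upper syndetic of level $\ud(A)$ and lower syndetic of level $\ld(A)-\epsilon$, and that this $\epsilon$ cannot be removed. These two results were extended to amenable groups in \cite{HD2}, where the second extension is credited to Bj\"orklund.

When $A,B\subseteq\N$ both have positive lower density, say $\alpha$ and $\beta$, one expects the two densities to add. Using Mann's theorem \cite{mann42}, it is shown in \cite[Theorem 5.2]{HD} that $A+B$ is \emph{strongly upper syndetic} of level $\min\{\alpha+\beta,1\}$. This means that the level is attained as an upper density along any prescribed sequence of scales, with $m$ depending on the sequence. The Question following that theorem asks whether $A+B$ is lower syndetic of level $\min\{\alpha+\beta-\epsilon,1\}$ for every $\epsilon>0$. To our knowledge, no level above $\max\{\alpha,\beta\}$ has been obtained.

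In this paper we answer the question, and find that no $\epsilon$ is needed: \emph{$A+B$ is lower syndetic of level $\min\{\alpha+\beta,1\}$} (Theorem \ref{thm:main}). The level is optimal for all $\alpha$ and $\beta$. We prove the theorem for a stronger kind of witness, namely a point around which $A+B$ contains a long piece of a translate of one fixed Bohr neighborhood. We obtain the same strengthening of the two theorems for $\Z^d$ (Theorem \ref{thm:oneset}). If a loss of $\epsilon$ is allowed, then $O_{\alpha,\beta}(\log(1/\epsilon))$ translates of $A+B$ can replace $A+B+[-m,m]$ (Corollary \ref{cor:translates}).

We also examine whether the densities add in higher dimensions, and show that they do not. For density along cubes in $\Z^d$ with $d\ge2$ and $\alpha+\beta\le1$, no level above $\max\{\alpha,\beta\}$ is possible. For density along staircases in $\N^d$, we prove that $A+B$ has level
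\[
\sigma=\max\Big\{\frac{\alpha}{1-\beta},\frac{\beta}{1-\alpha}\Big\}
\]
in every dimension (Theorem \ref{thm:schur}), and that no level above $\sigma+2^{-d}(1-\sigma)$ holds in general (Example \ref{ex:schur}). Thus $\sigma$ is the best bound that is independent of $d$. It is the bound proved for the Schnirelmann density of the sumset itself by Schur \cite{schur} when $d=1$ and by Freedman \cite{freedman66} in general.

The proof of the main theorem has three steps. First, all but a set of small Banach density of the points of $A$ and of $B$ are witnesses. The tools for this, correlation sequences and the Steinhaus lemma, are those of \cite{folner,BFW,griesmer}. Second, if $z$ is not a witness, then the local densities of $A$ near $x$ and of $B$ near $z-x$ add up to at most about $1$. This calls for a version of Mann's theorem for functions with values in $[0,1]$, which we derive from a form of Besicovitch's inequality \cite{besicovitch,mann51}. Third, the $\epsilon$ is removed by a dichotomy. If a summand almost avoids some Bohr set, then its local density may be multiplied by a fixed factor greater than $1$ in the second step. If neither summand does, then the first step has no loss. The latter hypothesis is similar in spirit to the spread-out condition of Bj\"orklund and Fish \cite{BF}.

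On notation: $0\notin\N$, and $Q_k=[-k,k]^d$ for $k\geq0$. Intervals consist of integers unless they are the domain or range of a real variable. For $A\subseteq\N$ we write $A(n)=|A\cap[1,n]|$. Numbered statements of \cite{HD} refer to its arXiv version of October 2013.

\subsection{Notions of density and structure}\label{sec:notions}

We use the following densities.
\begin{itemize}
\item The \emph{lower} and \emph{upper densities} $\ld(A)$ and $\ud(A)$ are the lower and upper limits of $|A\cap Q_n|/|Q_n|$. When the summands are subsets of $\N$, all lower and upper densities are taken along $[1,n]$ instead.
\item The \emph{Banach density} is $\BD(A)=\lim_n\sup_x|A\cap(x+Q_n)|/|Q_n|$. It is subadditive, is invariant under translations and under $x\mapsto -x$, and bounds the upper density along every F\o lner sequence.
\end{itemize}

A \emph{Bohr neighborhood} is a set
\[
U=\{x\in\Z^d:|\chi(x)-1|<r\text{ for all }\chi\in\Xi\},
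\]
where $r>0$ and $\Xi$ is a finite set of characters of $\Z^d$. It is symmetric, finitely many of its translates cover $\Z^d$, and it contains $U'+U'$ for some Bohr neighborhood $U'$. The group $\Z^d$ is itself a Bohr neighborhood. For $C\subseteq\Z^d$, the set of \emph{witnesses} is
\[
W_k(C,U)=\{z\in\Z^d:(t+U)\cap(z+Q_k)\subseteq C\text{ for some }t\in\Z^d\}.
\]
Equivalently, $z\notin W_k(C,U)$ iff the \emph{gap set} $\{u\in Q_k:z+u\notin C\}$ meets every translate of $U$. Shrinking $U$ enlarges $W_k(C,U)$, and
\begin{equation}\label{eq:nested}
W_{k+l}(C,U)+Q_l\subseteq W_k(C,U).
\end{equation}
We say that $C$ is:
\begin{itemize}
\item \emph{lower Bohr of level $\gamma$} if there is a Bohr neighborhood $U$ such that $\ld(W_k(C,U))\ge\gamma$ for all $k$;
\item \emph{lower thick of level $\gamma$} if this holds with $U=\Z^d$, as in \cite{HD}.
\end{itemize}
The upper notions are obtained by replacing $\ld$ with $\ud$.

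If $U+Q_m=\Z^d$ and $z\in W_{k+m}(C,U)$, then $z+Q_k\subseteq C+Q_m$. Hence a set that is lower (upper) Bohr of level $\gamma$ is lower (upper) syndetic of level $\gamma$. The converse fails: a set that is Bohr of positive level is piecewise Bohr, and there are syndetic sets that are not piecewise Bohr \cite{BFW}.

\subsection{Preliminaries on the Bohr compactification}

Let $\K$ be the Bohr compactification of $\Z^d$, with Haar probability measure $\mu$. We regard $\Z^d$ as a dense subgroup of $\K$. The following facts are standard; see \cite{rudin}.
\begin{itemize}
\item The translates of Bohr neighborhoods form a base for the topology that $\K$ induces on $\Z^d$.
\item If $h$ is continuous on $\K$, then its averages over $x+Q_n$ converge to $\int h\,d\mu$, uniformly in $x$.
\item Let $c:\Z^d\to\mathbb C$ be a matrix coefficient of a unitary representation. Then there is a continuous $h$ on $\K$ such that the averages of $|c-h|$ over $x+Q_n$ converge to $0$, uniformly in $x$. We call $h$ the \emph{almost periodic part} of $c$.
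\end{itemize}
For the last fact, the spectral theorem shows that $c$ is the Fourier transform of a complex measure on the $d$-torus. The atomic part of that measure gives $h$, and Wiener's lemma applies to the rest.

\section{Witnesses inside a summand}

For $B\subseteq\Z^d$, let $\widetilde B$ be the set of $x\in\K$ such that $\BD(B\cap V)>0$ for every open $V\ni x$. This set is compact. If $B$ is thick, then $\widetilde B=\K$.

\begin{lemma}\label{lem:support}
$\mu(\widetilde B)\ge\BD(B)$.
\end{lemma}

\begin{proof}
Let $V\supseteq\widetilde B$ be open. Choose a continuous $h:\K\to[0,1]$ that vanishes outside $V$ and equals $1$ on an open set $V'\supseteq\widetilde B$. The compact set $\K\setminus V'$ is covered by finitely many open sets that meet $B$ in Banach density $0$. Hence $\BD(B)=\BD(B\cap V')\le\int h\,d\mu\le\mu(V)$, and the lemma follows from outer regularity.
\end{proof}

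\begin{lemma}\label{lem:criterion}
Let $B\subseteq\Z^d$, let $U$ be a Bohr neighborhood, and let $\delta\ge0$. Suppose that $\mu(\Gamma-\widetilde B)\ge1-\delta$ for every finite $\Gamma\subseteq\Z^d$ that meets every translate of $U$. Then $\BD(A\setminus W_k(A+B,U))\le\delta$ for all $A\subseteq\Z^d$ and all $k$.
\end{lemma}

\begin{proof}
Put $E=A\setminus W_k(A+B,U)$. An ultralimit of averages over suitable cubes gives a translation invariant, finitely additive probability measure $\lambda$ on all subsets of $\Z^d$ with $\lambda(E)=\BD(E)$. Translations act unitarily on the Hilbert space obtained from the bounded functions and $\lambda$.

For $\Gamma\subseteq Q_k$, let $E_\Gamma$ be the set of $a\in E$ whose gap set $\{u\in Q_k:a+u\notin A+B\}$ equals $\Gamma$. We consider only those $\Gamma$ with $E_\Gamma\ne\varnothing$. Each of them meets every translate of $U$, and the sets $E_\Gamma$ partition $E$. Let $h_\Gamma$ be the almost periodic part of
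\[
c_\Gamma(x)=\lambda(E\cap(E_\Gamma+x)).
\]
For each $\eta>0$ we have $|c_\Gamma-h_\Gamma|<\eta$ outside a set of Banach density $0$. Every nonempty open subset of $\K$ meets $\Z^d$ in positive Banach density, so $0\le h_\Gamma\le\lambda(E_\Gamma)$ on $\K$.

If $a\in E_\Gamma$, $u\in\Gamma$ and $b\in B$, then $a+u-b\notin A$. Hence $c_\Gamma(u-b)=0$. Now let $x\in\widetilde B$ and $\eta>0$. The set of $b\in B$ with $|h_\Gamma(u-b)-h_\Gamma(u-x)|<\eta$ has positive Banach density, so one of its elements also satisfies $|h_\Gamma(u-b)|<\eta$. It follows that $h_\Gamma$ vanishes on $\Gamma-\widetilde B$, and therefore $\int h_\Gamma\,d\mu\le\delta\lambda(E_\Gamma)$.

Let $P$ be the orthogonal projection onto the invariant vectors, which include the constant $1$. By the mean ergodic theorem,
\[
\lambda(E)^2\le\|P1_E\|^2=\lim_n\frac1{|Q_n|}\sum_{x\in Q_n}\lambda(E\cap(E+x))=\sum_\Gamma\int h_\Gamma\,d\mu\le\delta\lambda(E).
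\]
Thus $\lambda(E)\le\delta$.
\end{proof}

\begin{theorem}\label{thm:inside}
Let $B\subseteq\Z^d$ have positive Banach density.
\begin{enumerate}
\item For every $\delta>0$ there is a Bohr neighborhood $U$ such that, for all $A\subseteq\Z^d$ and all $k$,
\[
\BD(A\setminus W_k(A+B,U))\le\delta.
\]
\item For all $A\subseteq\Z^d$ and all $k$,
\[
\BD(A\setminus W_k(A+B,\Z^d))\le1-\mu(\widetilde B).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is immediate from Lemma \ref{lem:criterion}, since $\mu(\Gamma-\widetilde B)\ge\mu(\widetilde B)$ for nonempty $\Gamma$.

For (1), put $D=\widetilde B$, so that $\mu(D)>0$. Translation is continuous in $L^1(\mu)$, so there is a Bohr neighborhood $U$ with $\mu(D\triangle(D+u))\le\delta\mu(D)$ for all $u\in U$. Let $\Gamma$ be finite and meet every translate of $U$, and put $R=\K\setminus(\Gamma-D)$. The function $\varphi(x)=\mu(R\cap(x-D))$ is continuous and vanishes on $\Gamma$. For each $t\in\Z^d$ there is a $u\in U$ with $t+u\in\Gamma$, and so
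\[
\varphi(t)\le\mu((t-D)\triangle(t+u-D))\le\delta\mu(D).
\]
By continuity this bound holds on all of $\K$. Since $\int\varphi\,d\mu=\mu(R)\mu(D)$, we get $\mu(R)\le\delta$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Upper and lower Bohr structure of sumsets}

Theorem \ref{thm:inside} quickly yields Bohr versions of \cite[Theorems 3.4 and 4.3]{HD}. The division into cases in part (1) follows \cite{HD}.

\begin{theorem}\label{thm:oneset}
Let $A,B\subseteq\Z^d$ with $\BD(B)>0$.
\begin{enumerate}
\item If $\ud(A)=\alpha>0$, then $A+B$ is upper Bohr of level $\alpha$.
\item If $\ld(A)=\alpha>0$, then $A+B$ is lower Bohr of level $\alpha-\epsilon$ for every $\epsilon>0$. The Bohr neighborhood depends only on $B$ and $\epsilon$.
\end{enumerate}
The same holds for densities along any F\o lner sequence in $\Z^d$.
\end{theorem}

\begin{proof}
Part (2) is Theorem \ref{thm:inside}(1) with $\delta=\epsilon$. For (1), pass to a subsequence of the F\o lner sequence along which $A$ has density $\alpha$ and $A+Q_1$ has a density $\alpha'$.

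Suppose that $\alpha'>\alpha$. Take $U$ from Theorem \ref{thm:inside}(1) with $\delta=3^{-d}(\alpha'-\alpha)$, and write $W_k=W_k(A+B,U)$. By \eqref{eq:nested},
\[
W_k\supseteq(A+Q_1)\setminus\big((A\setminus W_{k+1})+Q_1\big).
\]
The right side has upper density at least $\alpha'-3^d\delta=\alpha$.

Suppose that $\alpha'=\alpha$. Then $(A+Q_1)\setminus A$ has density $0$ along the subsequence. If $a\in A$ and $a+Q_k\not\subseteq A$, then $a+Q_k$ contains a point of that set. So $A$ is upper thick of level $\alpha$, and so is $A+B$, which contains a translate of $A$.
\end{proof}

The examples in \cite{HD} show that neither level can be improved. The next example shows that the translate $t$ in the definition of a witness must be allowed to vary, even when both sets have positive lower density.

\begin{example}
Let $A\subseteq\N$ consist, in each interval $[j!,(j+1)!)$, of the numbers congruent to $j$ modulo $2$. Let $B$ be the set of even numbers in $\bigcup_j[j!,(j+1)!/5]$. Then $\ld(A)=1/2$ and $\ld(B)=1/10$. For large $j$, all elements of $A+B$ between $(j+1)!/5+j!$ and $(j+1)!$ have the parity of $j$. A fixed set $t+U$ contains the syndetic set $t+(U\cap2\Z)$, whose elements have the parity of $t$. So for large $k$, the set of $z$ with $(t+U)\cap(z+Q_k)\subseteq A+B$ has lower density at most $1/5$.
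\end{example}

\section{A weighted inequality of Besicovitch type}

In this section $d=1$. For $\rho>0$, we call $Z\subseteq[1,n]$ \emph{$\rho$-dense at $n$} if
\[
|Z\cap(n-\ell,n]|\ge\rho\ell\qquad\text{for }1\le\ell\le n+1.
\]
The first lemma is a form of the inequality of Besicovitch \cite{besicovitch}; see also \cite{mann51,kvarda65}. In the classical statement the density hypothesis is placed on a summand. Here it is placed on the set that the sum avoids, and the conclusion is then linear in the two summands.

\begin{lemma}\label{lem:besicovitch}
Let $Z$ be $\rho$-dense at $n$. Let $X,Y\subseteq[0,n]$ both contain $0$, and suppose that $(X+Y)\cap Z=\varnothing$. If $X$ consists of $r$ maximal intervals, then
\[
|X|+|Y|\le(1-\rho)(n+1)+r.
\]
\end{lemma}

\begin{proof}
Since $n\in Z$, the sets $X$ and $Y'=n-Y$ are disjoint. List $X\cup Y'$ in increasing order. The list begins with $0\in X$ and ends with $n\in Y'$. Partition $[0,n]$ into intervals, starting a new one at each element of $X$ whose predecessor in the list belongs to $Y'$. Each interval starts at the left end of a maximal interval of $X$, so there are at most $r$ of them.

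Let $I$ be one of these intervals, and let $\ell=|I|$. The sets $X\cap I$ and $Y'\cap I$ are nonempty, and the first lies entirely to the left of the second. Hence
\[
(X\cap I)+(n-(Y'\cap I))\subseteq(n-\ell,n]\setminus Z.
\]
A sum of two nonempty finite sets of integers of sizes $a$ and $b$ has at least $a+b-1$ elements. Therefore $|X\cap I|+|Y'\cap I|\le(1-\rho)\ell+1$. Now sum over $I$.
\end{proof}

Because the hypothesis on $Z$ does not involve $X$ or $Y$, we can apply the lemma to all level sets of a pair of functions at the same scale $n$ and integrate.

\begin{proposition}\label{prop:weighted}
Let $Z$ be $\rho$-dense at $n$, and let $\eta\ge0$. Suppose that the functions $f,g:\{1,\dots,n\}\to[0,1]$ vanish on $Z$, that $f(x)+g(y)\le1$ whenever $x+y\in Z$, and that $|f(x+1)-f(x)|\le\eta$ for $1\le x<n$. Then
\[
\sum_{x=1}^n\big(f(x)+g(x)\big)\le(1-\rho+\eta)n.
\]
\end{proposition}

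\begin{proof}
For $0<t<1$ put
\[
X_t=\{0\}\cup\{x:f(x)>t\},\qquad Y_t=\{0\}\cup\{y:g(y)>1-t\}.
\]
The hypotheses give $(X_t+Y_t)\cap Z=\varnothing$. The number $r_t$ of maximal intervals of $X_t$ is $1$ plus the number of $x\in[1,n-1]$ with $f(x)\le t<f(x+1)$. Hence $\int_0^1r_t\,dt\le1+\eta n$. Integrating Lemma \ref{lem:besicovitch} over $t$ gives
\[
2+\sum_{x=1}^n\big(f(x)+g(x)\big)\le(1-\rho)(n+1)+1+\eta n.\qedhere
\]
\end{proof}

\section{The sum of two sets of positive lower density}

We first isolate the properties of witnesses that will be used. The definition and the proposition after it are stated in all dimensions, since we need them again in Section \ref{sec:higher}.

\begin{definition}
Let $A,B\subseteq\Z^d$, $p,q\ge1$ and $\delta\ge0$. A sequence $(W_k)_{k\ge0}$ of subsets of $\Z^d$ is \emph{$(p,q,\delta)$-admissible} for $(A,B)$ if, for all $k,l\ge0$:
\begin{enumerate}
\item[(a)] $W_{k+l}+Q_l\subseteq W_k$;
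\item[(b)] $p\BD(A\setminus W_k)+q\BD(B\setminus W_k)\le\delta$;
\item[(c)] $p|A\cap(z-Y)|+q|B\cap Y|\le|Y+Q_k|$ for all $z\notin W_k$ and all finite $Y\subseteq\Z^d$.
\end{enumerate}
\end{definition}

Replacing $Y$ by $z-Y$ shows that the definition is symmetric in $(A,p)$ and $(B,q)$.

\begin{proposition}\label{prop:dichotomy}
Let $A,B\subseteq\Z^d$ have positive Banach density.
\begin{enumerate}
\item If $\widetilde A=\widetilde B=\K$, then $(W_k(A+B,\Z^d))_k$ is $(1,1,0)$-admissible for $(A,B)$.
\item Otherwise there are $p,q\ge1$, not both equal to $1$, and sets $A_0\subseteq A$ and $B_0\subseteq B$ with $\BD(A\setminus A_0)=\BD(B\setminus B_0)=0$, such that the following holds. For every $\delta>0$ there is a Bohr neighborhood $U$ for which $(W_k(A+B,U))_k$ is $(p,q,\delta)$-admissible for $(A_0,B_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases (a) is \eqref{eq:nested}.

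(1) Condition (b) follows from Theorem \ref{thm:inside}(2), applied to each summand. If $z\notin W_k(A+B,\Z^d)$, choose $u\in Q_k$ with $z+u\notin A+B$. Then $A\cap(z-Y)$ and $z+u-(B\cap Y)$ are disjoint subsets of $z-Y+Q_k$, which gives (c).

(2) By symmetry we may assume that $\widetilde B\ne\K$. Choose a nonempty open $V\subseteq\K$ with $\BD(B\cap V)=0$. There are $v\in\Z^d$ and a Bohr neighborhood $U_1$ with $v+U_1+U_1\subseteq V$. Suppose that $r$ translates of $U_1$ cover $\Z^d$. We set
\[
A_0=A,\qquad B_0=B\setminus V,\qquad p=1,\qquad q=1+1/r.
\]
Given $\delta>0$, apply Theorem \ref{thm:inside}(1) to each summand with $\delta/3$. Let $U$ be a Bohr neighborhood contained in $U_1$ and in the two neighborhoods so obtained. Then (b) holds.

For (c), let $z\notin W_k(A+B,U)$. Its gap set $\Gamma\subseteq Q_k$ meets every translate of $U_1$. Put $B'=B_0\cap Y$, and choose $s\in\Z^d$ such that $B''=B'\cap(s+U_1)$ has at least $|B'|/r$ elements. Pick $u_0\in\Gamma$, and then pick $u_1\in\Gamma\cap(s+u_0-v+U_1)$. Then
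\[
B''+u_0-u_1\subseteq v+U_1-U_1\subseteq V,
\]
so $B''+u_0-u_1$ is disjoint from $B'$. Hence $z+u_0-B'$ and $z+u_1-B''$ are disjoint. Neither meets $A$, because $z+u_0$ and $z+u_1$ are not in $A+B$. These two sets and $A\cap(z-Y)$ all lie in $z-Y+Q_k$, and (c) follows.
\end{proof}

For the rest of this section $d=1$, and densities are taken along $[1,n]$.

\begin{proposition}\label{prop:dimone}
Let $A,B\subseteq\N$, let $(W_k)$ be $(p,q,\delta)$-admissible for $(A,B)$, and put
\[
\gamma=\liminf_{n\to\infty}\frac{pA(n)+qB(n)}{n}.
\]
Then $\ld(W_k)\ge\min\{\gamma-\delta,1\}$ for every $k$.
\end{proposition}

\begin{proof}
Fix $k$ and put $Z=\N\setminus W_k$. We may assume that $\ud(Z)>0$. Let $0<\rho<\ud(Z)$. The function $n\mapsto|Z\cap[0,n]|-\rho(n+1)$, defined for $n\ge-1$, is unbounded above. So there are infinitely many $n$ at which it exceeds all its earlier values. For each such $n$, the set $Z\cap[1,n]$ is $\rho$-dense at $n$.

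Fix $l\in\N$, and put $M=2l+2k+1$, $A'=A\cap W_{k+l}$ and $B'=B\cap W_{k+l}$. For $x,y\in\Z$ define
\[
f(x)=\frac pM\,|A'\cap[x-l,x+l]|,\qquad g(y)=\frac qM\,|B'\cap[y-l,y+l]|.
\]
By (a), both functions vanish on $Z$. By (c) with $Y=[y-l,y+l]$, we have $f(x)+g(y)\le1$ whenever $x+y\in Z$. Since $Z\ne\varnothing$, this also shows that $f,g\le1$ everywhere. Finally, $|f(x+1)-f(x)|\le p/M$. Proposition \ref{prop:weighted} now shows that, for infinitely many $n$,
\[
\frac{2l+1}{M}\big(pA'(n)+qB'(n)\big)-O(1)\le\sum_{x=1}^n\big(f(x)+g(x)\big)\le\Big(1-\rho+\frac pM\Big)n,
\]
where the implied constant does not depend on $n$. By (b), we have $pA'(n)+qB'(n)\ge(\gamma-\delta-o(1))n$. Therefore
\[
\frac{2l+1}{M}(\gamma-\delta)\le1-\rho+\frac pM.
\]
Letting $l\to\infty$ and then $\rho\to\ud(Z)$ gives $\gamma-\delta\le1-\ud(Z)=\ld(W_k)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A,B\subseteq\N$ with $\ld(A)=\alpha>0$ and $\ld(B)=\beta>0$. Then $A+B$ is lower Bohr, and hence lower syndetic, of level $\min\{\alpha+\beta,1\}$.

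More precisely, let $\gamma=\liminf_n(A(n)+B(n))/n$, so that $\gamma\ge\alpha+\beta$. If $\widetilde A=\widetilde B=\K$, then $A+B$ is lower thick of level $\min\{\gamma,1\}$. Otherwise $A+B$ is lower Bohr of level $\min\{\gamma',1\}$ for some $\gamma'>\gamma$.
\end{theorem}

\begin{proof}
The first case follows from Propositions \ref{prop:dichotomy}(1) and \ref{prop:dimone}. In the second, take $p$, $q$, $A_0$ and $B_0$ from Proposition \ref{prop:dichotomy}(2), and put $\kappa=(p-1)\alpha+(q-1)\beta>0$. Then
\[
\liminf_{n\to\infty}\frac{pA_0(n)+qB_0(n)}n\ge\gamma+\kappa.
\]
Choose $U$ for $\delta=\kappa/2$. Proposition \ref{prop:dimone} gives the result with $\gamma'=\gamma+\kappa/2$.
\end{proof}

Theorem \ref{thm:main} implies both Theorem 5.2 and Theorem 5.3 of \cite{HD}. The same argument bounds the number of translates needed to come close to the optimal level. Bounds for a single prescribed density appear in \cite[Section 3]{HD2}, for amenable groups and at levels below the product of the densities.

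\begin{corollary}\label{cor:translates}
Let $A$ and $B$ be as in Theorem \ref{thm:main}. For every $r\in\N$ there is a set $F\subseteq\Z$ with $|F|\le r$ such that $A+B+F$ is lower thick of level
\[
\min\{\alpha+\beta-(1-\alpha)^r-(1-\beta)^r,\,1\}.
\]
\end{corollary}

\begin{proof}
Put $\delta=(1-\alpha)^r+(1-\beta)^r$. The function
\[
\Phi(t_1,\dots,t_r)=\mu\Big(\K\setminus\bigcup_i(\widetilde A+t_i)\Big)+\mu\Big(\K\setminus\bigcup_i(\widetilde B+t_i)\Big)
\]
is continuous on $\K^r$. By Fubini's theorem and Lemma \ref{lem:support}, its integral is at most $\delta$. Either $\Phi$ is constant, or it is smaller than its integral on a nonempty open set. In both cases $\Phi\le\delta$ at some point of $\Z^r$, and after a translation we may assume that $t_1=0$.

Let $F=\{t_1,\dots,t_r\}$ and $W_k=W_k(A+B+F,\Z)$. Since $\widetilde{B+F}\supseteq\widetilde B+F$, and likewise for $A$, Theorem \ref{thm:inside}(2) gives (b) with $p=q=1$. Since $A+B\subseteq A+B+F$, condition (c) holds as in Proposition \ref{prop:dichotomy}(1). So $(W_k)$ is $(1,1,\delta)$-admissible, and Proposition \ref{prop:dimone} applies.
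\end{proof}

The next two examples show that the level in Theorem \ref{thm:main} is optimal, and that neither lower density in the hypothesis can be replaced by an upper density.

\begin{example}
Let $\alpha,\beta>0$ with $\alpha+\beta<1$, and put
\[
A=\bigcup_j[j!,\alpha(j+1)!],\qquad B=\bigcup_j[j!,\beta(j+1)!].
\]
Then $\ld(A)=\alpha$ and $\ld(B)=\beta$. The sumset has no element strictly between $(\alpha+\beta)(j+1)!$ and $(j+1)!$. Hence $\ld(A+B+[-m,m])\le\alpha+\beta$ for every $m$.
\end{example}

\begin{example}
Let $N_i=4^{i!}$, and put
\[
A=\bigcup_{i\ge1}[N_i/4,N_i],\qquad B=\bigcup_{j\ge0}[4^j,2\cdot4^j].
\]
Then $\ud(A)+\ld(B)=3/4+1/3>1$. If $4^{j+1}$ is not one of the $N_i$, then $A$ misses $(4^j,4^{j+1})$, and so $A+B$ misses $(3\cdot4^j,4^{j+1})$. This happens for at least one of any two consecutive large $j$. Hence $\ud(A+B+[-m,m])\le63/64$ for every $m$, and $A+B$ is not even upper syndetic of level $1$.
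\end{example}

\section{Higher dimensions}\label{sec:higher}

Let $A,B\subseteq\Z^d$ have lower densities $\alpha\ge\beta>0$ along the cubes $Q_n$. If $\alpha+\beta>1$, then $A+B=\Z^d$ by the pigeonhole principle. Otherwise Theorem \ref{thm:oneset} gives every level below $\alpha$, and for $d\ge2$ no level above $\alpha$ is possible.

\begin{example}
Let $d\ge2$ and $\alpha+\beta\le1$. For $0<s\le1/2$, let $C_s$ be the set of $x\in\Z^d$ such that $(x_1,x_2)$ lies in the closed sector of polar angles from $0$ to $\theta_s$. Here $\theta_s\le\pi$ is chosen so that $C_s$ has density $s$. The sets $C_s$ increase with $s$ and are closed under addition. Take $B=C_\beta$. Take $A=C_\alpha$ if $\alpha\le1/2$, and $A=\Z^d\setminus(-C_{1-\alpha})$ otherwise. In both cases $A+B\subseteq A$, and $A+Q_m$ has density $\alpha$ for every $m$.
\end{example}

To obtain a gain from the second summand we use a larger family of averaging sets. An \emph{$n$-wide staircase} is a nonempty finite union of boxes $[1,n_1]\times\dots\times[1,n_d]$ with all $n_i\ge n$. The \emph{lower staircase density} is
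\[
\sd(A)=\lim_{n\to\infty}\inf\Big\{\frac{|A\cap S|}{|S|}:S\text{ is an $n$-wide staircase}\Big\}.
\]
For $d=1$ this is the lower density along $[1,n]$. Densities of this kind are studied in \cite{freedman69,bulinski}. In this section, lower Bohr and lower syndetic refer from now on to $\sd$.

A line parallel to an axis that meets an $n$-wide staircase $S$ does so in a segment of at least $n$ points. Enlarging $S$ in one direction at a time, we get
\begin{equation}\label{eq:wide}
|S+Q_k|\le(1+2k/n)^d|S|.
\end{equation}
So staircases whose widths tend to infinity form a F\o lner sequence. We write $x\le z$ for the coordinatewise order, $e_1,\dots,e_d$ for the standard basis, and $\mathbf 1=e_1+\dots+e_d$. In the next proof we group points according to the first gap above them, a device from the theory of Schnirelmann density in $\N^d$; compare \cite{kvarda63,freedman66}.

\begin{proposition}\label{prop:staircase}
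Let $A,B\subseteq\N^d$ with $\sd(A)\ge\alpha$ and $\sd(B)\ge\beta$, and let $(W_k)$ be $(p,q,\delta)$-admissible for $(A,B)$. If $c>\max\{0,1-q\beta\}$, then for every $k$,
\[
\sd(W_k)\ge\min\{(p\alpha-\delta)/c,\,1\}.
\]
\end{proposition}

\begin{proof}
Put $a=p\alpha-\delta$ and fix $k_0$. Choose $n_j$-wide staircases $S_j$, with $n_j\to\infty$, along which the density of $W_{k_0}$ tends to $\sd(W_{k_0})$. After passing to a subsequence, $\rho_k=\lim_j|S_j\setminus W_k|/|S_j|$ exists for every $k$. By (a), the sequence $\rho_k$ is nondecreasing; let $\rho$ be its limit. It suffices to prove that $c\rho\le\max\{c-a,0\}$.

Let $\eta>0$, and fix $k$ with $\rho_k>\rho-\eta$. By \eqref{eq:wide} and the choice of $c$, there is an $L\in\N$ such that every $L$-wide staircase $Y$ satisfies
\begin{equation}\label{eq:L}
|Y+Q_{k+1}|-q|B\cap Y|\le c|Y|.
\end{equation}
We write $S=S_j$, and all error terms refer to $j\to\infty$.

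Let $Z$ be the set of points of $S\setminus W_k$ whose coordinates are all at least $\sqrt{n_j}$. Call $z\in Z$ \emph{interior} if $z-Le_i\in Z$ for every $i$. Only $o(|S|)$ points of $S$ have a coordinate below $\sqrt{n_j}+L$. If $z\in Z$ has no such coordinate and is not interior, then by (a) some $z-Le_i$ lies in $S\cap(W_k\setminus W_{k+L})$. That set has at most $(\eta+o(1))|S|$ elements. Hence some coset $\Lambda$ of $L\Z^d$ contains $I$ interior points, where
\begin{equation}\label{eq:interior}
L^dI\ge(\rho-(d+1)\eta-o(1))|S|.
\end{equation}
Put $Z_0=Z\cap\Lambda$, and let $S_0$ be the set of $x\in\N^d$ with $x\le z$ for some $z\in Z_0$. Then $S_0\subseteq S$, and $S_0$ is empty or a $\sqrt{n_j}$-wide staircase. With $A'=A\cap W_{k+L}$, condition (b) gives
\begin{equation}\label{eq:lower}
p|A'\cap S_0|\ge a|S_0|-o(|S|).
\end{equation}

For $z\in Z_0$, let $\Lambda_z$ be the set of $x\in\Lambda\cap S_0$ for which $z$ is the lexicographically first element of $Z_0$ that is $\ge x$. Put $T_z=\Lambda_z-[0,L-1]^d$. The sets $T_z$ are pairwise disjoint. Their union $T$ satisfies $T\cap\N^d=S_0$ and $T\subseteq S+Q_L$, so $|T|\le|S_0|+o(|S|)$.

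We have $z\in\Lambda_z$. Moreover, if $x\in\Lambda_z$, $x'\in\Lambda$ and $x\le x'\le z$, then $x'\in\Lambda_z$. It follows that
\[
Y_z=z+\mathbf 1-T_z=(z-\Lambda_z)+[1,L]^d
\]
is an $L$-wide staircase. By (a), $z+\mathbf 1\notin W_{k+1}$. Applying (c) at this point with $Y=Y_z$, and then \eqref{eq:L}, we obtain
\[
p|A'\cap T_z|\le c|T_z|.
\]

If $z$ is interior we can say more. Any $x\in\Lambda$ with $x\le z$ and $x\ne z$ lies below some $z-Le_i\in Z_0$, which precedes $z$ lexicographically. So $\Lambda_z=\{z\}$ and $|T_z|=L^d$, and by (a) the cube $T_z$ does not meet $A'$. Summing over $z\in Z_0$ gives
\[
p|A'\cap S_0|\le c(|T|-L^dI).
\]
Together with \eqref{eq:interior} and \eqref{eq:lower}, this yields
\[
c(\rho-(d+1)\eta)|S|\le(c-a)|S_0|+o(|S|).
\]
Since $|S_0|\le|S|$ and $\eta$ is arbitrary, $c\rho\le\max\{c-a,0\}$.
\end{proof}

\begin{theorem}\label{thm:schur}
Let $A,B\subseteq\N^d$ with $\sd(A)\ge\alpha>0$ and $\sd(B)\ge\beta>0$, where $\alpha+\beta\le1$. Then $A+B$ is lower Bohr of level
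\[
\sigma=\max\Big\{\frac\alpha{1-\beta},\frac\beta{1-\alpha}\Big\}.
\]
\end{theorem}

\begin{proof}
By symmetry it suffices to obtain the level $\alpha/(1-\beta)$. In case (1) of Proposition \ref{prop:dichotomy}, apply Proposition \ref{prop:staircase} and let $c$ decrease to $1-\beta$. In case (2), the sets $A_0$ and $B_0$ have the same lower staircase densities as $A$ and $B$. Since $p>1$ or $q>1$, we can choose $c>\max\{0,1-q\beta\}$ and $\delta>0$ with $(p\alpha-\delta)/c\ge\alpha/(1-\beta)$. Now choose $U$ for this $\delta$ and apply Proposition \ref{prop:staircase}.
\end{proof}

The final example shows that Theorem \ref{thm:schur} is sharp to within $2^{-d}$. The idea of letting every period recur at infinitely many scales comes from \cite[Example 4.1]{HD}.

\begin{example}\label{ex:schur}
Let $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $\sigma+2^{-d}(1-\sigma)<w<1$. There are $A,B\subseteq\N^d$ with $\sd(A)\ge\alpha$ and $\sd(B)\ge\beta$ such that $A+B$ is not lower syndetic of any level greater than $w$.
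\end{example}

\begin{proof}
Put $\tau=w^{1/d}$, so that $1/2<\tau<1$. Since $w-2^{-d}>\sigma(1-2^{-d})$, there is an $\eta>0$ such that
\begin{align*}
(1-\beta-\eta)(w-2^{-d})&\ge\alpha(1-2^{-d}),\\
(1-\alpha-\eta)(w-2^{-d})&\ge\beta(1-2^{-d}).
\end{align*}
In particular $\alpha+\beta\le1-\eta$. Define functions on the real interval $[0,1]$ by
\[
(f(y),g(y))=
\begin{cases}
(\alpha,\beta)&\text{if }0\le y\le1/2,\\
(1-\beta-\eta,\,1-\alpha-\eta)&\text{if }1/2<y\le\tau,\\
(0,0)&\text{if }\tau<y\le1.
\end{cases}
\]
The integral $\int_0^u(f(y)-\alpha)y^{d-1}\,dy$ vanishes for $u\le1/2$, is nondecreasing up to $u=\tau$, and then decreases to a nonnegative value at $u=1$. Let $F(y)=\alpha$ for $0\le y\le1$, and let $F(y)=f(y/j!)$ for $(j-1)!<y\le j!$ and $j\ge2$. Since $(j-1)!\le j!/2$, it follows that
\begin{equation}\label{eq:radial}
\int_0^u(F(y)-\alpha)y^{d-1}\,dy\ge0\qquad\text{for all }u\ge0.
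\end{equation}

Let $(s_j)$ be a sequence in $\N$ with $s_j\le j$ that takes every value infinitely often. Write $\{y\}$ for the fractional part of $y$. For $j\ge2$, put an integer $n\in((j-1)!,j!]$ in $A_1$ if $\{n/s_j\}<f(n/j!)$, and in $B_1$ if $\{n/s_j\}<g(n/j!)$. With $\pi(x)=x_1+\dots+x_d$, define
\[
A=\{x\in\N^d:\pi(x)\in A_1\},\qquad B=\{x\in\N^d:\pi(x)\in B_1\}.
\]

We check that $\sd(A)\ge\alpha$; the argument for $B$ is the same. Let $S$ be an $n$-wide staircase with $n$ large, and let $\widehat S$ be the union of the real unit cubes $x-[0,1]^d$ for $x\in S$. This set is star-shaped about the origin. Integrating along rays and using \eqref{eq:radial}, we get
\[
\int_{\widehat S}F(\pi(y))\,dy\ge\alpha|S|.
\]
Assign each $x\in S$ to the maximal segment of $S$ through $x$ in the direction of its first largest coordinate. On a segment with $\ell\ge n$ points, the assigned points are consecutive and satisfy $\pi(x)\le d\ell$. The range $[0,d\ell]$ splits into $O(\log\ell)$ intervals on each of which $j$ and $F$ are constant, and $s_j=O(\log\ell)$ there. Among any $s_j$ consecutive integers in such an interval, the proportion in $A_1$ is at least the value of $F$. So the number of assigned points in $A$ is at least the integral of $F\circ\pi$ over the cubes of all assigned points, minus $O_d(\log^2\ell)$. The lengths of the segments add up to $d|S|$. Therefore $|A\cap S|\ge(\alpha-O_d(n^{-1}\log^2n))|S|$, as required.

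Now fix $m$, choose $s\in\N$ with $\eta s\ge2dm+2$, and consider large $j$ with $s_j=s$. Suppose that $a\in A_1$, $b\in B_1$ and
\[
\tau j!+(j-1)!<a+b\le j!.
\]
Both $a$ and $b$ are at most $\tau j!$, so both exceed $(j-1)!$. At most one of them exceeds $j!/2$. Hence $\{a/s\}+\{b/s\}<1-\eta$. So in this range $A_1+B_1$ misses $2dm+1$ consecutive residue classes modulo $s$. Consequently $A+B+Q_m$ misses every $x$ for which $\pi(x)$ lies in the middle class and in the same range, at distance more than $dm$ from its ends. The values of $\pi$ on a cube $z+Q_s$ cover all classes modulo $s$. Therefore, if $\pi(z)\le j!$ and $z+Q_s\subseteq A+B+Q_m$, then $\pi(z)\le(\tau+o(1))j!$ or $\pi(z)\ge j!-O(1)$.

Let $S_j$ be the union of the boxes $\prod_i[1,x_i]$ with $\pi(x)\le j!$ and all $x_i\ge j$. This $j$-wide staircase fills all but a proportion $o(1)$ of the simplex $\{x\in\N^d:\pi(x)\le j!\}$. So the witnesses for $m$ and $k=s$ make up a proportion at most $\tau^d+o(1)=w+o(1)$ of $S_j$.
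\end{proof}

For $\alpha=\beta=1/3$ and $d\ge2$ we have $\sigma+2^{-d}(1-\sigma)\le5/8<\alpha+\beta$. So the level $\alpha+\beta$ of Theorem \ref{thm:main} fails for staircase density in every dimension above one.

We leave two problems open. The first is to find the exact level for staircase density in a fixed dimension $d\ge2$; we have located it only between $\sigma$ and $\sigma+2^{-d}(1-\sigma)$. The second is to find the exact level for subsets of $\Z$ with densities taken along $[-n,n]$, where $A=B=\N$ already rules out $\alpha+\beta$.

\end{document}
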